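\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[Density of ancient solutions]{Ancient solutions to Mean Curvature Flow\\ are dense in high codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every closed $n$-dimensional submanifold of $\R^N$, $N\ge7n$, is a $C^\infty$ limit of time slices of ancient solutions to Mean Curvature Flow. These solutions are smooth, compact and embedded at all times, and their curvature has Type~I decay. They are modelled on an infinite sum of helices of increasing frequency, which unwind one after another.
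\end{abstract}
\maketitle

\section{Introduction}
Shrinking circles and paperclips are the only compact convex ancient solutions to Curve Shortening \cite{DHS}. Convexity cannot be dropped: Zhang, Olson, Khan and Angenent \cite{ZOKA}, and independently Charyyev \cite{Ch}, found a compact embedded example that winds along the Yin--Yang spiral. Its entropy is infinite, as it must be by the classification of Choi, Seo, Su and Zhao \cite{CSSZ}. There are rigidity theorems in higher dimensions too. A closed convex ancient solution of Type~I is a shrinking sphere \cite{HS}, and so is a closed ancient solution of any codimension with suitably pinched curvature \cite{LN,RS}. Other closed examples have been built from special objects, such as solitons, minimal submanifolds, or groups of symmetries \cite{AAAW,AY,BLM,ChM,Ma,SS}.

One would like to know how special a closed submanifold has to be in order to have an infinite past. We prove that in high codimension there is no restriction that survives smooth limits. This remains so if the past is required to be embedded and to have the curvature decay of a shrinking sphere.

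The following computation explains our construction. Consider a curve in a Hilbert space that is a sum of helices in orthogonal planes,
\[
y\mapsto\bigl(y,\ c_0e^{-K_0^2\tau}e^{iK_0y},\ c_1e^{-K_1^2\tau}e^{iK_1y},\ \dots\bigr).
\]
Its components solve the linear heat equation in the time $\tau$. Its metric is $G(\tau)\,dy^2$, with $G=1+\sum K_j^2c_j^2e^{-2K_j^2\tau}$. It therefore moves by Curve Shortening in the time $t$ defined by $dt=G\,d\tau$. If $\sum c_j^2=\infty$, then $\tau\searrow0$ corresponds to $t\to-\infty$. When $K_j$ and $c_j$ grow geometrically, the helices dominate in turn, and the curvature is $\cO(|t|^{-1/2})$. When $K_0$ is large, they have all unwound by the time the axis would feel any smooth deformation of its own shape. We will wind such helices around an arbitrary submanifold, in all directions at once.

\medskip\noindent\textbf{Main Theorem.} Let $M$ be a closed $n$-manifold, $n\ge1$, and let $F:M\to\R^N$ be a smooth immersion with $N\ge7n$. Given a $C^\infty$ neighborhood $\mathcal U$ of $F$ and $\varepsilon>0$, there is a smooth solution $X:M\times(-\infty,0]\to\R^N$ of Mean Curvature Flow such that $X(\cdot,0)\in\mathcal U$, every $X(\cdot,t)$ is an embedding, and
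\[
|A|^2\le\frac{C}{1+|t|},\qquad \operatorname{Vol}X(M,t)\le C(1+|t|)^{n/2+\varepsilon}\qquad(t\le0).
\]
Here $A$ is the second fundamental form, and $C$ depends on the solution.

\medskip
In particular, every closed manifold carries an embedded ancient solution of Type~I in $\R^{7n}$. Moreover, an inequality that is closed under smooth convergence, and that holds on all time slices of such solutions, must hold for every immersion of $M$. Thus in this range of dimensions, being ancient implies no pinching estimate and no inequality of Harnack type.

Our solutions have infinite entropy, although their volume exceeds that of a self-shrinker only by the factor $|t|^\varepsilon$. We do not claim that $7n$ is optimal, and the method says nothing about hypersurfaces.

In section~\ref{sec-approx} we construct an approximate solution. It is very unstable, so that flowing forward from an early time would soon lead far away from it. In section~\ref{sec-linear} we show that the linearized flow nevertheless has a right inverse on the whole infinite time interval, with a norm that is small compared to the reciprocal of the error. In section~\ref{sec-conv} we obtain exact solutions and show that a generic one is embedded. The two appendices contain the construction of the helical profiles and a smoothing lemma.

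\textbf{Comparison with earlier constructions.} The plan of correcting an approximate ancient solution is that of \cite{AY,ZOKA}. There the correction is controlled by enclosed area and intersection numbers, for which we have no counterpart. Finite sums of helices are exact solutions found in \cite{AAAW} and \cite{SS}. Winding helices around a given submanifold is the twisting of Nash \cite{Nash}, and our amplitudes come from John's ellipsoid theorem \cite{John}. Ma \cite{Ma} built immersed ancient plane curves with infinitely many features that disappear in succession. In section~\ref{sec-linear} we use exponential dichotomies as in \cite{Cop}. For the Navier--Stokes equations, the analogous question of density goes back to Bardos and Tartar \cite{BT}.

\section{Construction of the approximate solution}\label{sec-approx}

\subsection{The equation}
Let $\nabla$ be the connection of a fixed metric on $M$, let $\gamma=\gamma(X)$ be the metric induced by an immersion $X$, and let a colon denote contraction. The normal component of $\gamma^{-1}:\nabla^2X$ is the mean curvature vector. Hence a solution of
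\begin{equation}\label{eq-flow}
X_\tau=G(\tau)\,\gamma^{-1}:\nabla^2X,\qquad G>0,
\end{equation}
becomes a Mean Curvature Flow after the substitution $dt=G\,d\tau$ and a time dependent reparametrization of $M$. The reparametrization can be taken to be the identity at any one time.

Embeddings are dense when $N\ge2n+1$, so we assume that $F$ is an embedding. Put $m=2n-1$ and fix an immersion $\varphi=(\varphi_1,\dots,\varphi_m):M\to(\R/2\pi\mathbb Z)^m$. It exists by Whitney's immersion theorem if $n\ge2$, and trivially if $n=1$. The forms $\xi_\nu=d\varphi_\nu$ span $T^*M$.

We fix an integer $P\ge2$. Our large parameter is an integer $q$, and
\[
L=P\log q .
\]
Constants $c,C>0$ may depend on $F,\varphi,P$, but not on $q$, nor on the parameters $k,j,T$ introduced below. We write $U\lesssim V$ for $U\le CL^CV$. Throughout, $q$ is taken sufficiently large.

\subsection{Amplitudes and profiles}
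The next two lemmas are proved in appendix~\ref{app-profiles}.

\begin{lem}\label{lem-weights}
There are smooth functions $a_\nu>0$ on $M$ such that the metric $g=\sum a_\nu^2\,\xi_\nu\otimes\xi_\nu$ satisfies
\[
cg\le\gamma(F)\le Cg,\qquad \sum a_\nu^2\le n+1,\qquad |\xi_\nu|_g^2\le1+\frac1q,\qquad a_\nu\bigl||\xi_\nu|_g^2-1\bigr|\le\frac1q .
\]
\end{lem}

From now on norms and covariant derivatives refer to $g$. We use $g$ to identify vectors with covectors, and we regard $\gamma(F)$ as an endomorphism $h$. Put $G_*(s)=1+e^{-2s}$.

\begin{lem}\label{lem-profile}
There is a smooth field $B(x,s)$ of symmetric endomorphisms, $x\in M$, $|s|\le L$, such that
\begin{equation}\label{eq-profile}
\rho_\nu=a_\nu e^{-s+\xi_\nu\cdot B\xi_\nu},\qquad \alpha=G_*\Bigl(h+\sum\rho_\nu^2\,\xi_\nu\otimes\xi_\nu\Bigr)^{-1}
\end{equation}
satisfy $B_s=I-\alpha$, $\ c\le\alpha\le C$, and
\begin{equation}\label{eq-profile-bounds}
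|B|+|\alpha-I|\le Ce^s\quad(s\le0),\qquad \rho_\nu\le Ca_\nu e^{-cs}\quad(s\ge0).
\end{equation}
\end{lem}

The equation for $B$ shows that all $s$-derivatives of $\alpha$ and $\log\rho_\nu$ are bounded. Together with Lemma~\ref{lem-weights} it also gives
\begin{equation}\label{eq-rho}
\partial_s\rho_\nu+(\xi_\nu\cdot\alpha\xi_\nu)\rho_\nu=(|\xi_\nu|^2-1)\rho_\nu=\cO\bigl(\sqrt{G_*}/q\bigr).
\end{equation}
We call $(h,\rho,\alpha)$ the \emph{profile} $(h^0,\rho^0,\alpha^0)$. For $j\ge1$ we use the simpler profile
\[
h^j=\alpha^j=I,\qquad\rho^j_\nu=a_\nu e^{-s}\qquad(s\in\R).
\]
It satisfies \eqref{eq-profile}--\eqref{eq-rho} with $B=0$.

\subsection{The frames}\label{sec-frames}
The normal bundle of $F$ has rank $N-n\ge2m+n$, so by general position it has $2m$ orthonormal sections. These and $dF\,h^{-1/2}$ define a fiberwise isometric map
\[
O_0:TM\oplus\C^m\to\R^N,\qquad dF(v)=O_0(h^{1/2}v,0).
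\]
Its image at $x$ is a subspace $\Lambda(x)$ of codimension $N-n-2m\ge2n+2$.

Having fixed $q$, we replace $F,\varphi,g$ by $kF,k\varphi,k^2g$ for a large integer $k$. In orthonormal frames $a,\xi,h,B,dF,O_0$ do not change, while each covariant derivative gains a factor $1/k$. Let $\ell=2n+20$. We take $k$ so large that the injectivity radius exceeds $2q$, and that in normal coordinates on any ball of radius $q$ the components of
\[
g,\quad a_\nu,\quad\xi_\nu,\quad h,\quad dF,\quad O_0,\quad\partial_s^lB(\cdot,s)\quad(l\le\ell)
\]
differ from their values at the center by at most $1/q$ in $C^\ell$. This scaling will be undone in \S\ref{sec-proof}.

By the definition of $g$, the map
\[
J_j:TM\to\C^m,\qquad J_jv=\bigl(ia_\nu\xi_\nu(v)e^{iq^j\varphi_\nu}\bigr)_\nu
\]
is isometric. Let $Q_j$ be the reflection of $TM\oplus\C^m$ that exchanges $(v,0)$ with $(0,J_jv)$ for all $v$, and fixes the vectors orthogonal to these. Define $O_{j+1}=O_jQ_j$. All $O_j$ are isometries onto $\Lambda(x)$, and
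\begin{equation}\label{eq-frames}
O_{j+1}(v,0)=O_j(0,J_jv),\qquad|\nabla^lO_j|\le Cq^{jl-1}\quad(1\le l\le\ell).
\end{equation}
To see the estimate, apply Leibniz' rule to $O_0Q_0\cdots Q_{j-1}$. The factors that are not differentiated are isometries, and $|\nabla^lQ_{j'}|\le Cq^{j'l}$. For $j\ge1$ we get $|\nabla^lO_j|\le C(1+\sum_{j'<j}q^{j'})^l\le Cq^{(j-1)l}$.

The identity in \eqref{eq-frames} says that each helix winds around the preceding one. This is how infinitely many helices fit into finitely many dimensions.

\subsection{Definition of the approximate solution}
For $j\ge0$ put
\[
\sigma_j=q^{-2j},\qquad\tau_j=2L\sigma_j,\qquad I_j=[\tau_{j+1},\tau_j],\qquad s_j=\frac{\tau}{\sigma_j}-L .
\]
On $M\times(0,\tau_0]$ we define
\begin{gather*}
X^0=F+\sum_{j\ge0}Y_j,\qquad Y_j=q^{-j}e^{jL}\,O_j\Bigl(0,\bigl(\rho^j_\nu(x,s_j)e^{iq^j\varphi_\nu}\bigr)_\nu\Bigr),\\
G(\tau)=1+\sum_{j\ge0}R_j^2,\qquad R_j=e^{jL-s_j}.
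\end{gather*}
The series converge smoothly for $\tau>0$. We measure derivatives at the length scale
\[
r=r(\tau)=\sqrt{\tau/L},\qquad\text{so that}\quad\sqrt2\,q^{-j-1}\le r\le\sqrt2\,q^{-j}\ \text{ on }I_j .
\]
We write $u=\cO_*(K)$ if $u$ is bounded by $CK$ and remains so when $r\nabla$ and $r^2\partial_\tau$ are applied repeatedly. Such bounds are claimed, and used, only as long as at most $\ell$ derivatives of $X^0$ are involved.

\begin{lem}\label{lem-approx}
For $\tau\in I_j$, with $s=s_j$ and $\gamma=\gamma(X^0)$, we have
\begin{gather}
G=e^{2jL}G_*(s)\bigl(1+\cO_*(1/q)\bigr),\label{eq-G}\\
\nabla X^0=e^{jL}O_j\Bigl((h^j)^{1/2},\bigl(i\rho^j_\nu e^{iq^j\varphi_\nu}\xi_\nu\bigr)_\nu\Bigr)+\cO_*\bigl(\sqrt G/q\bigr),\label{eq-grad}\\
G\gamma^{-1}=\alpha^j+\cO_*(1/q),\qquad|\nabla^2X^0|\le Cq^j\sqrt G,\label{eq-metric}\\
X^0_\tau-G\gamma^{-1}:\nabla^2X^0=\cO_*\bigl(\sqrt G/(qr)\bigr).\label{eq-error}
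\end{gather}
The same holds if $I_j$ is extended to the left by $4\sigma_{j+1}$.
\end{lem}

\begin{proof}
We have $|\nabla Y_{j'}|\le CR_{j'}$ for $j'\ge1$, and $|\nabla Y_0|\le C(1+R_0)$. A space derivative of $Y_{j'}$ costs a factor $q^{j'}$, and a time derivative costs $q^{2j'}$. By \S\ref{sec-frames}, a space derivative that falls on anything other than $e^{iq^{j'}\varphi_\nu}$ is smaller by a factor $1/q$.

\emph{Terms with $j'>j$.} Put $u=(q^{j'}r)^2$. On the extended interval $u\ge(2-4/L)q^{2(j'-j-1)}$, and
\[
R_{j'}/R_j\le\exp\bigl((j'-j)L-(1-q^{-2})Lu\bigr).
\]
For each fixed $l$ it follows that
\[
\sum_{j'>j}(q^{j'}r)^lR_{j'}\le Ce^{-L}R_j\le Cq^{-2}\sqrt G .
\]
Hence these terms contribute $\cO_*(q^{-2}\sqrt G)$ to $\nabla X^0$, and $\cO_*(q^{-2}\sqrt G/r)$ to $\nabla^2X^0$ and $X^0_\tau$.

\emph{Terms with $j'<j$.} Here $R_{j'}=e^{(j'+1)L}(1+\cO_*(L/q^2))$, and this proves \eqref{eq-G}. If $j\ge1$, then $B(x,s_0)=\cO(e^{-L})$, so \eqref{eq-frames} gives
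\[
\nabla Y_{j-1}=e^{jL}O_j(I,0)+\cO_*(e^{jL}/q).
\]
In that case $F$ and the $Y_{j'}$ with $j'<j-1$ contribute $\cO_*(e^{(j-1)L})$ to the gradient. If $j=0$, then $\nabla F=O_0(h^{1/2},0)$. In both cases the Hessian and the time derivative of $F+\sum_{j'<j}Y_{j'}$ are $\cO_*(q^{j-1}\sqrt G)$.

\emph{The term $Y_j$.} Differentiating it completes the proof of \eqref{eq-grad} and of the Hessian bound. The formula for $G\gamma^{-1}$ follows from \eqref{eq-profile}, \eqref{eq-G} and \eqref{eq-grad}. Finally,
\begin{multline*}
\partial_\tau Y_j-G\gamma^{-1}:\nabla^2Y_j\\
=q^je^{jL}O_j\Bigl(0,\bigl((\partial_s\rho^j_\nu+(\xi_\nu\cdot\alpha^j\xi_\nu)\rho^j_\nu)e^{iq^j\varphi_\nu}\bigr)_\nu\Bigr)+\cO_*(q^{j-1}\sqrt G).
\end{multline*}
By \eqref{eq-rho} this is $\cO_*(q^{j-1}\sqrt G)$, and \eqref{eq-error} follows.
\end{proof}

\section{Solvability of the linearized flow}\label{sec-linear}

\subsection{Weighted norms}
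The linearization of \eqref{eq-flow} at $X$ is
\begin{equation}\label{eq-lin}
\cL_XV=V_\tau-G\gamma^{-1}:\nabla^2V+2G\bigl(\gamma^{-1}\langle\nabla X,\nabla V\rangle\gamma^{-1}\bigr):\nabla^2X .
\end{equation}
We write $\cL=\cL_{X^0}$ and abbreviate its last term by $b\cdot\nabla V$. By Lemma~\ref{lem-approx}, the principal part of $\cL$ is scalar and uniformly parabolic, with coefficients $\cO_*(1)$. Also $b=\cO_*(1/r)$, and $|b|\le Cq^j$ on $I_j$.

Let $\mu=1-\frac1{2P}$, and define
\[
w=G^{\mu/2}\tau^{-1/4},\qquad\omega(s)=G_*(s)^{\mu/2},\qquad w_j=e^{jL}\omega(s_j).
\]
The weight $w$ is decreasing. Since $e^{L/(2P)}=q^{1/2}$, \eqref{eq-G} shows that on $I_j$ it is comparable to $w_j\,(\tau/\sigma_j)^{-1/4}$, where $2Lq^{-2}\le\tau/\sigma_j\le2L$. Consequently
\begin{gather}
q^{-1/2}\sqrt G\lesssim w\le C\sqrt G,\label{eq-w1}\\
w_j\lesssim w\ \text{ on }I_j,\qquad w\lesssim w_j\ \text{ on }[\sigma_j,\tau_j],\qquad w_j\lesssim q^{-1/2}w\ \text{ on }(0,\tau_{j+1}].\label{eq-w2}
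\end{gather}
For the last inequality use $w\ge w(\tau_{j+1})$ and $w_j\le w_j(0)\le Cw_j(\tau_{j+1})$. On the interval
\[
\Gamma_j=[\tau_{j+1}-4\sigma_{j+1},\,4\sigma_j],
\]
which lies between the unwinding of two successive helices, $G$ is comparable to $e^{2(j+1)L}$. Hence
\begin{equation}\label{eq-w3}
rw\text{ is comparable to a constant multiple of }\tau^{1/4}\text{ on }\Gamma_j .
\end{equation}

Let $|u|_\tau$ be the supremum, over $x\in M$, of the scale invariant parabolic $C^{1/2}$ norm of $u$ on the cylinder with center $x$, radius $r(\tau)$, and time interval $[\tau-r(\tau)^2,\tau]$. On such a cylinder $G$, $w$ and $r$ vary by bounded factors. For $0<T\le\tau_0$ let $\cX_T$ and $\cY_T$ be the Banach spaces of maps $M\times(0,T]\to\R^N$ with norms
\begin{align*}
\|V\|_{\cX_T}&=\sup_{\tau\le T}\frac{|\nabla V|_\tau+r|\nabla^2V|_\tau+r|V_\tau|_\tau}{w}+\frac{\sup_M|V(\cdot,T)|}{(rw)(T)},\\
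\|f\|_{\cY_T}&=\sup_{\tau\le T}\frac{r\,|f|_\tau}{w}.
\end{align*}

\begin{prop}\label{prop-inverse}
For every $T\in(0,\tau_0]$ the operator $\cL:\cX_T\to\cY_T$ has a bounded linear right inverse of norm $\lesssim q^{1/10}$.
\end{prop}

No initial condition is imposed. We may therefore solve for the unstable modes backward in time.

\subsection{The model operator}
Fix $j$ and $z\in M$, and freeze $a$, $\xi$ and the $j$-th profile at $z$. Writing $\R^N=\R^n\oplus\C^m\oplus\R^{N-n-2m}$, put
\[
Z(y,s)=\Bigl(h^{1/2}y,\bigl(\rho_\nu(s)e^{i\xi_\nu\cdot y}\bigr)_\nu,0\Bigr),\qquad y\in\R^n,\ |s|\le L .
\]
Let $\cM$ be the operator \eqref{eq-lin} on $\R^n\times[-L,L]$, with $Z,G_*,s$ in place of $X,G,\tau$.

\begin{lem}\label{lem-model}
There is a linear solution operator $f\mapsto V$ for $\cM V=f$ with the following property. If $f$ vanishes for $|y|\ge1$, and $|\partial_y^lf|\le\omega(s)$ for $l\le2n+7$, then
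\[
|\partial_y^lV|\lesssim q^{1/10}\,\omega(s)\,(1+|y|)^{-n-2}\qquad(l\le4).
\]
The constants are independent of $j$ and $z$.
\end{lem}

\begin{proof}
Let $\Theta(y)=e^{y\cdot\Omega}$ be the rotation of $\R^N$ that multiplies the $\nu$-th complex coordinate by $e^{i\xi_\nu\cdot y}$. Here $\Omega$ is an $n$-tuple of commuting real skew matrices. Since $\Theta^{-1}\nabla Z$ and $\Theta^{-1}\nabla^2Z$ do not depend on $y$,
\[
\Theta^{-1}\cM\Theta=\partial_s-\alpha(s):(\nabla+\Omega)^2+\beta(s)\cdot(\nabla+\Omega)
\]
for certain matrices $\beta(s)$. By \eqref{eq-profile-bounds},
\begin{equation}\label{eq-beta}
|\beta|\le Ce^{-cs}\quad(s\ge0),\qquad|\alpha-I|+|\beta-\beta_-|\le Ce^s\quad(s\le0).
\end{equation}
The limit $\beta_-$ is a polynomial in $p=(a,\xi)$, and $p$ lies in a compact set that does not depend on $q$.

Complexify $\R^N$ and take the Fourier transform in $y$. We have to solve
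\[
u_s=\cA(s,\eta)u+\hat f,\qquad\cA=\alpha:D^2-\beta\cdot D,\qquad D=i\eta+\Omega .
\]
The components of $D$ are skew-Hermitian, so
\begin{equation}\label{eq-energy}
\operatorname{Re}\langle\cA u,u\rangle\le-c|Du|^2+C|\beta|^2|u|^2 .
\end{equation}
Give $C([-L,L];\C^N)$ the norm $\sup|u|/\omega$. We claim that $\partial_s-\cA$ has a right inverse $\cR(\eta)$ on this space which is smooth in $\eta$ and satisfies
\begin{equation}\label{eq-symbol}
\|\partial_\eta^l\cR(\eta)\|\lesssim q^{1/10}(1+|\eta|)^l\qquad(l\le n+2).
\end{equation}

There is a constant $\eta_0$ such that for $|\eta|\ge\eta_0$ the right side of \eqref{eq-energy} is at most $-2|u|^2$. For these $\eta$ we solve forward with $u(-L)=0$. Since $|\omega'|\le\omega$, we get $\|\cR\|\le1$. The identity $\partial_\eta\cR=\cR(\partial_\eta\cA)\cR$ then gives \eqref{eq-symbol}.

Next fix $(\eta_*,p_*)$ with $|\eta_*|\le\eta_0+1$. Let $\cA_-$ be the matrix $\cA$ at this point, with $(\alpha,\beta)$ replaced by $(I,\beta_-)$. Choose $\mu'\in[\mu,\mu+\frac1{10P}]$ so that no eigenvalue of $\cA_-$ has real part $-\mu'$. Let $\Pi$ be the spectral projection for the eigenvalues with real part less than $-\mu'$. On an interval $[-L,-S]$ the formula
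\[
u(s)=\int_{-L}^se^{(s-s')\cA_-}\Pi\hat f(s')\,ds'-\int_s^{-S}e^{(s-s')\cA_-}(I-\Pi)\hat f(s')\,ds'
\]
defines a right inverse of $\partial_s-\cA_-$. It is bounded in the norm $\sup e^{\mu's}|u|$, independently of $L$ and $S$.

By \eqref{eq-beta}, if $S$ is large and $(\eta,p)$ is near $(\eta_*,p_*)$, a Neumann series gives a right inverse of $\partial_s-\cA$ on $[-L,-S]$. Its $\eta$-derivatives are bounded in the same norm. Neither $S$ nor the neighborhood depends on $q$. Returning to the weight $\omega$ costs a factor $Ce^{(\mu'-\mu)L}\le Cq^{1/10}$.

Continue $u$ to $[-S,L]$ by solving the initial value problem. On this interval $\omega$ is comparable to $1$, and the propagator is bounded by \eqref{eq-beta} and \eqref{eq-energy}. The continuation, and each $\eta$-derivative of it, therefore costs at most a factor $CL$. This proves \eqref{eq-symbol} near $(\eta_*,p_*)$. A finite partition of unity in $(\eta,p)$ combines the local right inverses, and the claim follows.

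The Fourier transform of $\Theta^{-1}f$ and its $\eta$-derivatives are $\cO(\omega\,(1+|\eta|)^{-2n-7})$. Apply $\cR(\eta)$, multiply by a monomial in $\eta$ of degree at most $4$, and differentiate at most $n+2$ times. By \eqref{eq-symbol} the result is $\lesssim q^{1/10}\omega\,(1+|\eta|)^{-n-1}$, which is integrable. Inverting the transform, taking the real part, and multiplying by $\Theta$ gives $V$.
\end{proof}

\subsection{Forward estimates}\label{sec-forward}
If $\cL U=f$, then
\[
(\partial_\tau-G\gamma^{-1}:\nabla^2)|U|^2\le C|b|^2|U|^2+2|U||f| .
\]
On $\Gamma_j$, and on any subinterval of $I_j$ of length at most $4\sigma_j$, we have $\int\sup_M|b|^2d\tau\le C$. On such intervals the maximum principle gives
\begin{equation}\label{eq-max}
\sup_M|U(\cdot,\tau)|\le C\int_{\tau'}^\tau\sup_M|f|\qquad\text{if }U(\cdot,\tau')=0 .
\end{equation}
The interior Schauder estimates hold at scale $r$ with uniform constants. They turn a bound $|U|\lesssim rw\|f\|_{\cY}$ into the bound $\|U\|_{\cX}\lesssim\|f\|_{\cY}$. Where $f=0$, they also bound the higher derivatives of $U$.

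\subsection{Proof of Proposition~\ref{prop-inverse}}
We construct a linear operator $\mathcal P:\cY_T\to\cX_T$ with
\begin{equation}\label{eq-parametrix}
\|\mathcal P\|\lesssim q^{1/10},\qquad\|\cL\mathcal P-I\|\lesssim q^{-2/5}.
\end{equation}
Then $\mathcal P(\cL\mathcal P)^{-1}$ is the required right inverse.

Let $\|f\|_{\cY_T}\le1$. Extend $f$ beyond $T$ by $f(\cdot,T)$ times a cutoff in time on the scale $r(T)^2$. Everything below is restricted to $\tau\le\tau_0$, and at the end to $\tau\le T$.

\medskip\emph{Step 1: making the right side smooth.}
For each $j$ take the long interval $[\tau_{j+1}-4\sigma_{j+1},2\sigma_j]$, together with short intervals of length at most $2\sigma_j$ that cover $[\sigma_j,\tau_j-2\sigma_j]$ and lie in it. For $j=0$ let the short intervals cover $[\sigma_0,\tau_0]$. Choose them with bounded overlap, so that there is a subordinate partition of unity whose members are $\cO_*(1)$. Split $f$ accordingly.

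Consider a piece of $f$ supported in one of these intervals $[\tau',\tau'']$, belonging to the index $j$. Let $U$ be the solution of $\cL U=(\text{this piece})$ that vanishes for $\tau\le\tau'$, continued up to $\tau''+2\sigma_j$. By \eqref{eq-max} we have $|U|\lesssim rw$. On a long interval this uses \eqref{eq-w3}, which makes $w/r$ comparable to a multiple of $\tau^{-3/4}$. Multiply $U$ by a cutoff $\chi(\tau)$ that drops from $1$ to $0$ on $[\tau''+\sigma_j,\tau''+2\sigma_j]$.

Let $\bar U$ be the sum of all the functions $\chi U$. Then $\|\bar U\|_{\cX_T}\lesssim1$ and
\[
\cL\bar U=f-\sum_jf_j,
\]
where $-f_j$ is the sum of the terms $\chi'U$ belonging to $j$. The function $f_j$ is supported in $[\sigma_j,\tau_j]$. On $[\tau'',\tau''+2\sigma_j]$ we have $\cL U=0$ and $q^{-j}\lesssim r\lesssim q^{-j}$. Interior estimates and \eqref{eq-w2} therefore give
\[
|\nabla^l\partial_\tau^{l'}f_j|\lesssim q^{j(l+2l'+1)}w_j\qquad(l\le2n+7,\ l'\le1).
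\]
If $\sigma_j>T$, then $f_j$ vanishes on $(0,T]$ and we discard it. From now on $\sigma_j\le T$.

\medskip\emph{Step 2: solving for $f_j$ in the model.}
Take a partition of unity $\{\psi_z\}$ on $M$, smooth at scale $q^{-j}$ and subordinate to balls of radius $q^{-j}$ whose centers $z$ are $cq^{-j}$-separated. Near $z$ use the coordinates
\[
y=q^j\exp_z^{-1}x,\qquad s=s_j .
\]
Identify $\R^n\oplus\C^m$ with $\Lambda(z)$ by means of $O_j(z)$, absorbing the constant phases $q^j\varphi_\nu(z)$ into this identification.

Let $V_z$ be the solution of $q^{2j}\cM V_z=\psi_zf_j$ from Lemma~\ref{lem-model}. Let $\zeta$ be a cutoff, $0\le\zeta\le1$, that equals $1$ for $|y|\le\frac12$ and is supported in $|y|<1$. Put
\[
V_j=\sum_z\zeta(y/q)\,V_z\qquad\text{on }M\times[0,\tau_j].
\]
At each point of $M$, the sum of $(1+|y|)^{-n-1}$ over the centers with $|y|\le q$ is bounded. We obtain
\begin{equation}\label{eq-Vj}
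|\nabla^l\partial_\tau^{l'}V_j|\lesssim q^{1/10}q^{j(l+2l'-1)}w_j\qquad(l+2l'\le4),
\end{equation}
where the time derivatives are estimated from the equation for $V_z$.

For $\tau\in I_j$ and $|y|\le q$, \eqref{eq-frames} and \eqref{eq-grad} give
\[
e^{-jL}\nabla X^0=\nabla_yZ+\cO_*\bigl((1+|y|)\sqrt{G_*}/q\bigr).
\]
Thus $\cL-q^{2j}\cM$, as an operator in $x$, has second order coefficients $\cO_*((1+|y|)/q)$ and first order coefficients $\cO_*((1+|y|)/(qr))$. Derivatives of $\zeta(y/q)$ produce errors of no larger size. Summing over $z$ and using \eqref{eq-w2}, we find
\[
|\cL V_j-f_j|_\tau\lesssim q^{1/10-1}\,w/r\qquad\text{on }I_j .
\]

For $\tau\le\tau_{j+1}$ the model no longer approximates $\cL$, but here the weight helps. We have $f_j=0$ and $q^jr\le1$, so \eqref{eq-Vj} and \eqref{eq-w2} give
\[
|\cL V_j|_\tau\lesssim q^{1/10}\,w_j/r\lesssim q^{1/10-1/2}\,w/r\qquad\text{on }(0,\tau_{j+1}].
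\]

\medskip\emph{Step 3: cutting off $V_j$ in time.}
Multiply $V_j$ by a cutoff that rises from $0$ to $1$ on $[\sigma_{j+1},2\sigma_{j+1}]$. On this interval $w$ is comparable to $e^Lw_j$, and $r\le Cq^{-j-1}$. By \eqref{eq-Vj} the new error has norm in $\cY$
\[
\lesssim\frac rw\,\sigma_{j+1}^{-1}\,q^{1/10}q^{-j}w_j\lesssim q^{1/10}\,qe^{-L}\le q^{1/10-1}.
\]

If $j\ge1$, multiply $V_j$ also by a cutoff $\chi_j$ that drops from $1$ to $0$ on $[\tau_j-\sigma_j,\tau_j]$. This leaves the residual
\[
f_j'=(1-\chi_j)f_j-\chi_j'V_j,\qquad\|f_j'\|_{\cY}\lesssim q^{1/10},
\]
which is not small. We remove it by solving $\cL U_j=f_j'$ on $\Gamma_{j-1}$ with zero initial data. By \eqref{eq-max} and \eqref{eq-w3},
\[
|U_j|\lesssim q^{1/10}(rw)(\tau_j)\lesssim q^{1/10}(\tau_j/\tau)^{1/4}(rw)(\tau).
\]
Cut off $U_j$ on $[3\sigma_{j-1},4\sigma_{j-1}]$. There $(\tau_j/\tau)^{1/4}\lesssim q^{-1/2}$, so the resulting error has norm $\lesssim q^{1/10-1/2}$.

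Let $\mathcal Pf$ be the sum of $\bar U$ and of the cut off functions $V_j$ and $U_j$. At each time only a bounded number of terms are nonzero. The estimates above then give the second bound in \eqref{eq-parametrix}, and the first bound for the derivatives of $\mathcal Pf$. It remains to check the value at time $T$. For $\bar U$ and $U_j$ this has been done. If $V_j(\cdot,T)\ne0$, then $\sigma_j\le T\le\tau_j$, and \eqref{eq-Vj} and \eqref{eq-w2} give $|V_j(\cdot,T)|\lesssim q^{1/10}(rw)(T)$.\qed

\section{Convergence to an embedded solution}\label{sec-conv}

\subsection{Exact solutions}
Write $\cX=\cX_{\tau_0}$ and $\cY=\cY_{\tau_0}$. Let $\mathcal B$ be the open ball of radius $q^{-1/4}$ in $\cX$. For $V\in\mathcal B$ put
\[
X=X^0+V,\qquad\Phi(V)=X_\tau-G\gamma(X)^{-1}:\nabla^2X .
\]
By \eqref{eq-w1}, $|\nabla V|_\tau+r|\nabla^2V|_\tau\le Cq^{-1/4}\sqrt G$. Hence
\begin{equation}\label{eq-X}
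cG\,g\le\gamma(X)\le CG\,g,\qquad|\nabla^2X|_\tau\le C\sqrt G/r .
\end{equation}
Now $G\gamma^{-1}$ is an analytic function of $\nabla X/\sqrt G$. So $\Phi:\mathcal B\to\cY$ is smooth, and its second derivative on unit vectors is bounded by $Cw^2/(r\sqrt G)\le Cw/r$ in the norms $|\cdot|_\tau$. This estimate involves only derivatives of $V$, so it applies on each interval $(0,T]$:
\begin{equation}\label{eq-perturb}
\|\cL_X-\cL\|_{\cX_T\to\cY_T}\le Cq^{-1/4}.
\end{equation}
By Proposition~\ref{prop-inverse} and a Neumann series, $\cL_X=D\Phi(V)$ has a right inverse $\cR_{X,T}:\cY_T\to\cX_T$ of norm $\lesssim q^{1/10}$.

\begin{lem}\label{lem-exist}
The set $\cS=\{V\in\mathcal B:\Phi(V)=0\}$ is a nonempty smooth Banach submanifold of $\mathcal B$, with tangent spaces $\ker\cL_X$.
\end{lem}

\begin{proof}
By \eqref{eq-error} and \eqref{eq-w1}, $\|\Phi(0)\|\lesssim q^{-1/2}$. Let $\cR=\cR_{X^0,\tau_0}$. It maps the ball $\|u\|_{\cY}\le q^{-2/5}$ into $\mathcal B$. On this ball the map $u\mapsto u-\Phi(\cR u)$ has derivative of norm $\lesssim q^{1/10-1/4}$, by \eqref{eq-perturb}. It is therefore a contraction of the ball into itself, and its fixed point gives an element $\cR u\in\cS$. The rest follows from the implicit function theorem, since $D\Phi$ has a bounded right inverse at every point.
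\end{proof}

For $V\in\cS$ the map $X$ solves \eqref{eq-flow}, and it is smooth by parabolic regularity.

\subsection{Removing double points}
By \eqref{eq-X} and Taylor's formula along a minimizing geodesic,
\begin{equation}\label{eq-far}
X(x,T)=X(x',T),\ x\ne x'\quad\Longrightarrow\quad d(x,x')\ge c\,r(T).
\end{equation}

\begin{lem}\label{lem-separate}
Let $V\in\cS$, $0<T\le\tau_0$, and let $x\neq x'$ satisfy $X(x,T)=X(x',T)$. Then the linear map $W\mapsto W(x,T)-W(x',T)$ has rank at least $2n+2$ on $\ker\cL_X\subset\cX$.
\end{lem}

\begin{proof}
Let $y$ be normal coordinates at $x$. Put $\alpha(\tau)=\alpha^0(x,\tau-L)$ and
\[
\Sigma(\tau)=TI+\int_0^\tau\alpha,\qquad v=\zeta\Bigl(\frac y{L\sqrt T}\Bigr)\Bigl(\frac{\det\Sigma(T)}{\det\Sigma(\tau)}\Bigr)^{1/2}e^{-y\cdot\Sigma(\tau)^{-1}y/4}
\]
for $0<\tau\le T$. Here $cT\le\Sigma\le CT$, and $|\nabla^lv|\le CT^{-l/2}$. Without the cutoff, $v$ solves $v_\tau=\alpha:\partial_y^2v$. The cutoff produces errors of relative size $Ce^{-cL^2}$.

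Let $e$ be a unit vector orthogonal to $\Lambda(x)$. On the support of $v$ we have, in the norms $|\cdot|_\tau$,
\[
G\gamma^{-1}=\alpha(\tau)+\cO(q^{-1/4}),\qquad\langle\nabla X,e\rangle=\cO(q^{-1/4}\sqrt G).
\]
The first relation follows from \eqref{eq-metric}, because $\alpha(\tau)=I+\cO(e^{-L})$ for $\tau\le\tau_1$. The second follows from \eqref{eq-grad}, because $\Lambda$ varies by $\cO(1/q)$ on balls of radius $q$. Inserting these in \eqref{eq-lin} gives $|\cL_X(ve)|_\tau\lesssim q^{-1/4}/(r\sqrt T)$. Since $w$ is decreasing,
\[
\|\cL_X(ve)\|_{\cY_T}\lesssim\frac{q^{-1/4}}{\sqrt T\,w(T)} .
\]
Hence $W_e=ve-\cR_{X,T}\cL_X(ve)$ solves $\cL_XW_e=0$ on $(0,T]$, and
\[
|W_e(\cdot,T)-v(\cdot,T)e|\lesssim q^{1/10-1/4}.
\]
Continue $W_e$ to time $\tau_0$ by solving the linear equation forward. It then belongs to $\ker\cL_X\subset\cX$.

We have $v(x,T)=1$, while \eqref{eq-far} gives $v(x',T)\le1-c/L$. Thus $W_e(x,T)\ne W_e(x',T)$ for large $q$. Since $W_e$ is linear in $e$ and $\dim\Lambda(x)^\perp\ge2n+2$, the lemma follows.
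\end{proof}

\begin{lem}\label{lem-embedded}
There is a $V\in\cS$ for which $X(\cdot,\tau)$ is an embedding for all $\tau\in(0,\tau_0]$.
\end{lem}

\begin{proof}
The set $\cS$ is relatively closed in $\mathcal B$, so it is a Baire space. It suffices to show that, for each $T_1>0$, embeddedness on $[T_1,\tau_0]$ is an open and dense condition in $\cS$. By \eqref{eq-far}, all double points $(x,x',\tau)$ with $\tau\ge T_1$ lie in a fixed compact set that avoids the diagonal. This proves openness.

Let $V_0\in\cS$. Its double points with $\tau\ge T_1$ form a compact set. By Lemma~\ref{lem-separate} we can choose finitely many tangent vectors $W_1,\dots,W_d$ at $V_0$ whose span realizes rank at least $2n+2$ at each of them. Take a smooth family $V_\lambda\in\cS$, $\lambda\in\R^d$ small, that passes through $V_0$ with these partial derivatives. The map
\[
\Psi(\lambda,x,x',\tau)=X_\lambda(x,\tau)-X_\lambda(x',\tau)
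\]
is $C^1$. For small $\lambda$, the derivative $\partial_\lambda\Psi$ has rank at least $2n+2$ at every zero with $x\ne x'$ and $\tau\ge T_1$.

Near such a zero, the equation $\Psi=0$ determines $2n+2$ coordinates of $\lambda$ as $C^1$ functions of the other coordinates and of the $2n+1$ variables $(x,x',\tau)$. The set of $\lambda$ that produce a double point is therefore covered by countably many $C^1$ images of subsets of $\R^{d-1}$. It has measure zero, and density follows.
\end{proof}

\subsection{Proof of the Main Theorem}\label{sec-proof}
Choose $P$ with $n/(2P-2)\le\varepsilon$, and let $X$ be the solution from Lemma~\ref{lem-embedded}. Put $t=-\int_\tau^{\tau_0}G$. On $I_j$, up to factors that may depend on $q$ but not on $j$,
\[
G\sim q^{2Pj},\qquad r^2\sim\tau\sim q^{-2j},\qquad1+|t|\sim q^{2(P-1)j}.
\]
So $t\to-\infty$ as $\tau\to0$, and $X$ is ancient. By \eqref{eq-X}, with constants that now depend on the solution,
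\begin{equation}\label{eq-final}
|A|^2\le\frac C{Gr^2}\le\frac C{1+|t|},\qquad\operatorname{Vol}X(M,t)\sim G^{n/2}\sim(1+|t|)^{\frac n2+\frac n{2P-2}} .
\end{equation}

At the final time $\tau_0$ we have $s_0=L$ and $G\le2$. By \eqref{eq-profile-bounds} and the definition of $\mathcal B$,
\[
|X-F|+|\nabla(X-F)|\le C(e^{-cL}+q^{-1/4})\qquad\text{at }\tau=\tau_0 .
\]
Now undo the scaling by $k$. The unscaled metric $g$ is comparable to $\gamma(F)$, uniformly in $q$. Letting $q\to\infty$, we obtain embedded ancient solutions that satisfy \eqref{eq-final} and whose final slices $F_q$ converge to the original $F$ in $C^1$.

Apply Lemma~\ref{lem-smooth} to the sequence $F_q$. Choose $t_2\in(0,t_1]$ so small that the solution starting at $F$ is in the interior of $\mathcal U$ at time $t_2$. For large $q$ the solution starting at $F_q$ is embedded on $[0,t_2]$, and it is also in $\mathcal U$ at time $t_2$. Append it to the ancient solution. Reparametrize both pieces to Mean Curvature Flows that agree at the junction, with no reparametrization at time $t_2$. The result is smooth across the junction, because the equation determines all time derivatives. Shifting $t_2$ to $0$ changes only the constants in \eqref{eq-final}. This completes the proof.\qed

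\medskip
By the curvature bound, the solution lies in a ball of radius $C(1+|t|)^{1/2}$. The volume asymptotics in \eqref{eq-final} therefore show that its entropy is infinite, as stated in the introduction.

\appendix
\section{The helical profiles}\label{app-profiles}

\subsection{Proof of Lemma~\ref{lem-weights}}
At $x\in M$ maximize
\[
\log\det\Bigl(\sum\lambda_\nu\,\xi_\nu\otimes\xi_\nu\Bigr)-\sum\lambda_\nu\qquad\text{over }\lambda\in[0,\infty)^m,
\]
where the determinant is taken relative to $\gamma(F)$. This is the dual problem for John's ellipsoid. Maximizers exist, and they are bounded uniformly in $x$. Since $\log\det$ is strictly concave, they all give the same metric $g_*(x)=\sum\lambda_\nu\,\xi_\nu\otimes\xi_\nu$. Limits of maximizers are maximizers, so $g_*$ is continuous.

The first order conditions say that $|\xi_\nu|_{g_*}\le1$, with equality when $\lambda_\nu>0$. Since $\sum\lambda_\nu|\xi_\nu|_{g_*}^2=n$, we get $\sum\lambda_\nu=n$.

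Take a finite partition of unity $\psi_z$ subordinate to balls of radius $\delta$ with centers $z$. Choose a maximizer $\lambda^z$ at each center, and put $a_\nu^2=\delta+\sum_z\psi_z\lambda^z_\nu$. As $\delta\to0$ we have, uniformly on $M$,
\[
g\to g_*,\qquad|\xi_\nu|^2_g\le1+o(1),\qquad\sum a_\nu^2\bigl(1-|\xi_\nu|_g^2\bigr)=\sum a_\nu^2-n\to0 .
\]
Each term of the last sum on the left is bounded below by $-o(1)$, so each tends to zero. Hence $a_\nu^2(1-|\xi_\nu|_g^2)^2\to0$ as well. Taking $\delta$ small proves the lemma.\qed

\subsection{Proof of Lemma~\ref{lem-profile}}
The operator $\cK B=2\sum a_\nu^2(\xi_\nu\cdot B\xi_\nu)\,\xi_\nu\otimes\xi_\nu$ on symmetric matrices is self-adjoint and bounded uniformly in $q$. For $s\le0$ and small $B$,
\[
\alpha^{-1}=\frac{e^{2s}h+\sum a_\nu^2e^{2\xi_\nu\cdot B\xi_\nu}\,\xi_\nu\otimes\xi_\nu}{1+e^{2s}}=I+\cK B+\cO(e^{2s}+|B|^2).
\]
The equation $B_s=I-\alpha$ thus has the form $B_s=\cK B+\mathcal N(s,B)$, with
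\[
|\mathcal N|\le C(e^{2s}+|B|^2),\qquad|D_B\mathcal N|\le C(e^{2s}+|B|).
\]
Let $\chi$ be smooth, $0\le\chi\le1$, equal to $1$ on $(-\infty,1]$ and to $0$ on $[\frac32,\infty)$. On $[-L,-S]$ the operator
\[
\mathcal Gf(s)=\int_{-L}^se^{(s-s')\cK}\chi(\cK)f(s')\,ds'-\int_s^{-S}e^{(s-s')\cK}\bigl(I-\chi(\cK)\bigr)f(s')\,ds'
\]
is a right inverse of $\partial_s-\cK$. If $|f|\le e^{2s}$, then $|\mathcal Gf|\le2e^{2s}+e^{s-S}\le3e^{s-S}$. For a large $S$, independent of $q$, the map $B\mapsto\mathcal G\mathcal N(\cdot,B)$ is therefore a contraction of the ball $\sup e^{-s}|B|\le1$ into its interior. The map depends smoothly on $x$, and so does its fixed point.

For $s\ge-S$ the matrix $\alpha$ is bounded, since $h\ge c$. The solution thus continues up to $s=L$, and it is bounded on $[-S,0]$. As long as $\rho_\nu\le2\rho_\nu(-S)$ for all $\nu$, we have $\alpha\ge c_1$ for a constant $c_1\in(0,1)$ independent of $q$. Then, for large $q$,
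\[
\partial_s\log\rho_\nu=|\xi_\nu|^2-1-\xi_\nu\cdot\alpha\xi_\nu\le(1-c_1)(1+1/q)-1\le-c_1/2 .
\]
By continuity this holds on all of $[-S,L]$. Since $\rho_\nu(-S)\le Ca_\nu$, the lemma follows.\qed

\section{Smoothing of $C^1$ perturbations}
The following lemma is of a known kind; compare \cite{Wang}. We include the short proof. Here $\nabla$ is the connection of $\gamma(F)$, and constants depend only on $F$.

\begin{lem}\label{lem-smooth}
Let smooth maps $F_q$ converge in $C^1$ to a smooth embedding $F$. There is a $t_1>0$ such that, for large $q$, the solution $X_q$ of $X_t=\gamma^{-1}:\nabla^2X$ starting at $F_q$ exists and is embedded on $[0,t_1]$. For each $t\in(0,t_1]$, the maps $X_q(\cdot,t)$ converge smoothly to $X_\infty(\cdot,t)$, where $X_\infty$ is the solution starting at $F$.
\end{lem}

\begin{proof}
Put $u=X_q-F$, $\ p=|\nabla u|^2$, $\ Q=|\nabla^2u|^2$, and $\mathcal H=\partial_t-\gamma^{-1}:\nabla^2$. The matrix $\gamma^{-1}$ is a smooth function of $(x,\nabla u)$. As long as $p\le\delta$ for a small fixed $\delta$, differentiation of the equation gives $|\mathcal Hu|\le C$ and
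\begin{gather*}
\mathcal Hp\le-cQ+C\sqrt p\,(1+Q)\le-\tfrac c2Q+C,\\
\mathcal HQ\le-c|\nabla^3u|^2+C(1+Q^2).
\end{gather*}
By the maximum principle, $\sup|u|$ and $\sup p$ grow by at most $Ct$. For a small $t_1$ and large $q$, the solution therefore keeps $p\le\delta$ and stays embedded for as long as it exists in $[0,t_1]$.

Let $\Xi=(\lambda+p)Q$. Since $|\nabla p||\nabla Q|\le4\sqrt p\,Q|\nabla^3u|$, we get for $\delta\le\lambda$
\[
\mathcal H\Xi\le-\bigl(\tfrac c4-C\lambda-C\delta/\lambda\bigr)Q^2+C .
\]
Choose first $\lambda$ and then $\delta$ small. Then $\mathcal H\Xi\le-c\,\Xi^2+C$, and so $Q\le C/t$. Parabolic regularity now shows that the solution exists on $[0,t_1]$, with all derivatives bounded uniformly in $q$ at positive times.

Finally, $U=X_q-X_\infty$ satisfies $|\mathcal HU|\le C|\nabla U|$, because $X_\infty$ is smooth up to $t=0$. Hence $\mathcal H|U|^2\le C|U|^2$, and $U\to0$ uniformly. Interpolation gives smooth convergence for $t>0$.
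\end{proof}

\begin{thebibliography}{99}
\bibitem{AAAW} D.~J.~Altschuler, S.~J.~Altschuler, S.~B.~Angenent and L.~F.~Wu, \emph{The zoo of solitons for curve shortening in $\R^n$}, Nonlinearity 26 (2013).
\bibitem{AY} S.~Angenent and Q.~You, \emph{Ancient solutions to curve shortening with finite total curvature}, arXiv:1803.01399.
\bibitem{BT} C.~Bardos and L.~Tartar, \emph{Sur l'unicit\'e r\'etrograde des \'equations paraboliques et quelques questions voisines}, Arch. Rational Mech. Anal. 50 (1973).
\bibitem{BLM} T.~Bourni, M.~Langford and A.~Mramor, \emph{On the construction of closed nonconvex nonsoliton ancient mean curvature flows}, arXiv:1911.05641.
\bibitem{Ch} J.~Charyyev, \emph{A compact non-convex ancient curve shortening flow}, arXiv:2204.05978.
\bibitem{ChM} K.~Choi and C.~Mantoulidis, \emph{Ancient gradient flows of elliptic functionals and Morse index}, Amer. J. Math. 144 (2022).
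\bibitem{CSSZ} K.~Choi, D.-H.~Seo, W.-B.~Su and K.-W.~Zhao, \emph{Classification of ancient finite-entropy curve shortening flows}, arXiv:2603.09112.
\bibitem{Cop} W.~A.~Coppel, \emph{Dichotomies in stability theory}, Lecture Notes in Math. 629, Springer, 1978.
\bibitem{DHS} P.~Daskalopoulos, R.~Hamilton and N.~\v Se\v sum, \emph{Classification of compact ancient solutions to the curve shortening flow}, J. Differential Geom. 84 (2010).
\bibitem{HS} G.~Huisken and C.~Sinestrari, \emph{Convex ancient solutions of the mean curvature flow}, J. Differential Geom. 101 (2015).
\bibitem{John} F.~John, \emph{Extremum problems with inequalities as subsidiary conditions}, Studies and Essays Presented to R.~Courant, Interscience, 1948.
\bibitem{LN} S.~Lynch and H.~T.~Nguyen, \emph{Pinched ancient solutions to the high codimension mean curvature flow}, arXiv:1709.09697.
\bibitem{Ma} J.~M.~S.~Ma, \emph{Ancient solutions to the curve shortening flow spanning the halfplane}, arXiv:2003.03018.
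\bibitem{Nash} J.~Nash, \emph{$C^1$ isometric imbeddings}, Ann. of Math. 60 (1954).
\bibitem{RS} S.~Risa and C.~Sinestrari, \emph{Ancient solutions of geometric flows with curvature pinching}, arXiv:1710.00361.
\bibitem{SS} D.~Stryker and A.~Sun, \emph{Construction of high codimension ancient mean curvature flows}, arXiv:1908.02688.
\bibitem{Wang} M.-T.~Wang, \emph{The mean curvature flow smoothes Lipschitz submanifolds}, Comm. Anal. Geom. 12 (2004).
\bibitem{ZOKA} Y.~Zhang, C.~Olson, I.~Khan and S.~Angenent, \emph{Nonconvex ancient solutions to Curve Shortening Flow}, arXiv:2204.05253.
\end{thebibliography}

\end{document}
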